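# Vortex-Loop Unbinding inside an Intact Flux-Line Lattice in Layered Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the lattice London model in a field $\|\hat c$ has a phase in which the flux-line lattice (FLL) is intact but phase coherence $\|\hat c$ is lost. Vortex loops in the $ab$-plane destroy coherence above a temperature of order $\Phi_0^2/d$, where $d$ is the layer spacing, for every field and anisotropy. For $d\gg\lambda_a$, a stable commensurate FLL survives up to a temperature of order the in-plane coupling $J_0$. Hence $T_V/T_M\le C\lambda_a^2/d^2$ in the thermodynamic limit. Examples include triangular lattices at arbitrarily small filling. Conversely, a recent theorem on roughening implies that loops between straight flux lines cannot destroy coherence below $8\pi J_0/(4+d^2/\lambda_a^2)$, however large the anisotropy.

PACS numbers: 74.60.-w, 74.60.Ge

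---

Phase coherence along the field in a clean type-II superconductor is usually found to disappear when the FLL melts, at $T=T_M$. Nguyen, Sudbø and Hetzel [1] reported an exception. In simulations on a $24^2\times12$ lattice with large anisotropy $\Gamma=\lambda_c/\lambda_a$, $ab$-plane vortex loops destroyed coherence at $T_V<T_M$. Later simulations of the frustrated XY model found that coherence is lost at melting [2].

The loop mechanism goes back to Friedel [3], and was analyzed by renormalization-group methods by Korshunov [4] and Horovitz [5], the latter also for $\lambda_a\lesssim d$. An incoherent, or "supersolid", FLL has been predicted from elastic theory [6–8], with melting estimated separately, and its range of existence has been questioned [9]. We know of no proof that it occurs in the London model.

However, such a proof can be given. Below we bound $T_V$ from above and $T_M$ from below in the same model, keeping all vortex and gauge-field fluctuations, uniformly in the system size and in $\Gamma$. The parameter that separates the two temperatures turns out to be $d/\lambda_a$.

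We use the lattice London model of Ref. [1], allowing the in-plane mesh constant $a$ to differ from $d$, as in Ref. [10]. Each of the $L_z$ layers is a square or triangular mesh of $N$ vortex sites $x$, with edges $e$ and faces $p$. Boundary conditions are periodic. The faces form an $L\times L$ square lattice, with $L$ even. For the triangular mesh they form instead an $L\times L$ brick wall, which is the square lattice with every second vertical bond removed.

The integer $n(x,z)$ is the vorticity $\|\hat c$. The integer flow $m(e,z)$ is the vorticity between layers $z$ and $z+1$, and $\mathrm{div}\,m+\partial_zn=0$. For a function on faces, $\mathrm{rot}$ is the flow given by its jumps across edges. Thus $\mathrm{div}\,\mathrm{rot}=0$, and $\Delta=\mathrm{rot}^\dagger\mathrm{rot}$ is the Laplacian on faces. We write $Q_z^2=\partial_z^\dagger\partial_z$. The Hamiltonian is

$$\frac HT=\frac\kappa2\sum\Big[w^2+\frac{\phi^2}{g}+\frac{(n-\mathrm{div}\,w)^2}{\mu^2}+\delta B^2\Big]-\kappa h\sum n,\qquad B=m+\partial_zw-\mathrm{rot}\,\phi .\tag1$$

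The real flow $w$ is the in-plane superflow rotated by $90^\circ$, and $2\pi\phi$ is the gauge-invariant interlayer phase difference. The last two terms in the bracket are the magnetic energy, and $h$ is the applied field. With $J_0=\Phi_0^2d/16\pi^3\lambda_a^2$ and $k_B=1$,

$$\kappa=4\pi^2J_0/T,\qquad\mu=a/\lambda_a,\qquad\delta=\lambda_a^2/d^2,\qquad g=\Gamma^2d^2/a^2 .$$

On the triangular mesh these carry geometric factors of order one, which we suppress. For a square mesh with $a=d$, integrating out $w$ and $\phi$ gives the vortex interaction of Ref. [1].

We shall also integrate out $w$ alone. Put

$$b=m-\mathrm{rot}\,\phi,\qquad G=(\mu^2+\mathrm{div}\,\mathrm{div}^\dagger)^{-1},\qquad\Lambda=1+\mathrm{div}^\dagger\mathrm{div}/\mu^2 .$$

Write $w=\mathrm{div}^\dagger Gn+w'$. Since $\partial_zn=-\mathrm{div}\,b$, the bracket in Eq. (1) sums to $(n,Gn)+(w',\Lambda w')+\delta|\Lambda^{-1}b+\partial_zw'|^2+|\phi|^2/g$. The integral over $w'$ leaves

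$$\frac HT=\kappa\sum_z\mathcal E(n(\cdot,z))+\frac\kappa2(b,Ub)+\frac{\kappa|\phi|^2}{2g},\tag2$$

$$\mathcal E(n)=\tfrac12(n,Gn)-h\sum_xn_x,\qquad U=\delta\,\Lambda^{-1}(\Lambda+\delta Q_z^2)^{-1}.$$

The same calculation shows that the mean of $B$ at fixed $n,m,\phi$ is $(\Lambda+\delta Q_z^2)^{-1}b$. For $\delta\le1$ the kernels of $G$ and $U/\delta$ decay exponentially, with constants depending only on $\mu$. This is because they are built from inverses of bounded finite-range operators with spectrum bounded away from zero.

Phase coherence is probed by the normalized helicity modulus $Y=\Upsilon_z(q,T)/\Upsilon_z(q,0)$. Let $u$ be a normalized, $z$-independent eigenfunction of $\Delta$ with eigenvalue $Q^2>0$. Equation (4) of Ref. [1] reads

$$Y=1-\frac{\kappa\delta}{1+\delta gQ^2}\,\frac{\langle(\mathrm{rot}\,u,m)^2\rangle}{Q^2}.\tag3$$

Longitudinal superconductivity means $Y\to1$ as $Q\to0$ [10]. We let $T_V$ be the lowest temperature above which this always fails.

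The FLL is probed by the structure factor. Let $n^0$ be the indicator of a Bravais sublattice of filling $f$, with $L$ commensurate, and let $\mathbf K$ be one of its reciprocal vectors. Then

$$S(\mathbf K)=\Big\langle\Big|\frac1{L_z}\sum_z\rho(z)\Big|^2\Big\rangle,\qquad\rho(z)=\frac1{fN}\sum_xn(x,z)e^{i\mathbf K\cdot x}.$$

The lowest temperature at which $S(\mathbf K)$ vanishes in the thermodynamic limit is $T_M$.

We need the FLL to be stable at $T=0$, in the standard sense [11]. Distances are graph distances. Fix a length $\ell$ large compared to the unit cell, and write the distinct translates of $n^0$ as $n^s(x)=n^0(x-s)$, $|s|\le\ell$. A site is *correct, of type $s$*, if $n=n^s$ within distance $\ell$ of it. Correct sites at distance at most 2 have the same type. The Peierls condition is that, for some $c_0>0$, all large $L$ and all $n$,

$$\mathcal E(n)-\mathcal E(n^0)\ge c_0\sum_{x\ \rm incorrect}(1+n_x^2).\tag{P}$$

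Throughout, $c$ and $C$ are positive constants that depend only on the mesh, $\mu$ and $h$. Our results are as follows.

**I.** *For every $\epsilon>0$ there is a universal $\beta_\epsilon>0$ such that*

$$Y\le\epsilon\,(1+\delta gQ^2)\qquad\text{whenever}\qquad\kappa\delta=\frac{\Phi_0^2}{4\pi dT}<\beta_\epsilon .\tag4$$

*At all temperatures, with $\tau=gT/J_0$,*

$$Y\le\Big(1+\frac1{\delta gQ^2}\Big)\,2\tau\sum_{j\ge1}j^2e^{-\tau j^2/2}.\tag5$$

*Both bounds hold for all sizes and all $\Gamma$, at fixed applied field or fixed induction, and also with $n$ frozen in any configuration.*

**II.** *On the square mesh, freeze the flux lines straight and allow only contractible $ab$-plane loops. If $T<8\pi J_0/(4+d^2/\lambda_a^2)$, then for every $\Gamma$, $Y\to1$ at $q=2\pi/L$ as $L\to\infty$.*

**III.** *Assume (P). There are $\delta_0,\kappa_0>0$, depending only on the mesh, $\mu$ and $h$, such that for $\delta\le\delta_0$, $\kappa\ge\kappa_0$ and every $\Gamma$,*

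$$\liminf S(\mathbf K)\ge1-Ce^{-cJ_0/T}\ge\tfrac12\qquad(L\to\infty,\ L_z/L^2\to0).\tag6$$

*Condition (P) holds at suitable $h$ on the square mesh at $f=1/2$, for every $\lambda_a/a$. It holds on the triangular mesh at $f=1/(3r^2)$, for every integer $r\ge1$, if $\lambda_a/a$ is small enough.*

Together, I and III give the main result. *For $d/\lambda_a$ large, throughout the window $\kappa_0\le\kappa<\beta_\epsilon/\delta$, the FLL has three-dimensional Bragg peaks while $Y\le\epsilon$ as $Q\to0$. In particular,*

$$T_V/T_M\le C\lambda_a^2/d^2 .\tag7$$

The limit in Eq. (6) includes every fixed sample shape. Result II uses a theorem from a recent preprint [14]; I, III and Eq. (7) do not.

<u>Vortex-loop unbinding transition</u>: Consider the weight $e^{-(\psi,A\psi)/2}$ on a lattice of points $\psi$, with covariance matrix ${\rm Cov}(A)$. Regev and Stephens-Davidowitz proved that adding a linear term to the exponent cannot decrease the covariance [12]. Since conditioning lowers variances on average, two known consequences follow.

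- The covariance decreases on passing to a sublattice. To see this, condition on the coset.
- It decreases when $A$ is replaced by $A+E$ with $E\ge0$. Here one conditions on $E^{1/2}\psi$ plus standard Gaussian noise.

Poisson summation relates it to the covariance on the dual lattice:

$$4\pi^2\,{\rm Cov}(A^*)=A-A\,{\rm Cov}(A)\,A,\qquad A^*=4\pi^2A^{-1}.\tag8$$

Now condition on $n$, and on the winding numbers of $m$ between each pair of layers. What remains is $m=m^0+\mathrm{rot}\,\psi$, with integer $\psi$ defined up to a constant at each $z$. These are the $ab$-plane loops. Since $\Lambda=1$ on divergence-free flows, integrating Eq. (2) over $\phi$ gives $\psi$ a Gaussian weight with

$$A=\kappa\,\big[g+(Q_z^2+1/\delta)\Delta^{-1}\big]^{-1}.$$

The flux lines enter only through a linear term, so they can only increase the variance in Eq. (3). The function $u$ is an eigenvector of $A$, with eigenvalue $A_u=\kappa\delta Q^2/(1+\delta gQ^2)$. Hence

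$$Y\le1-A_u\,(u,{\rm Cov}(A)u)=\frac{4\pi^2}{A_u}\,(u,{\rm Cov}(A^*)u).\tag9$$

The dual lattice consists of integer charges $j$, neutral at each $z$.

We have $A^*\ge\tau$. Replacing $A^*$ by $\tau$ and dropping neutrality both increase the covariance, and they make the charges independent. Since $4\pi^2/A_u=\tau(1+1/\delta gQ^2)$, this proves Eq. (5).

For Eq. (4), let $\Delta_\square$ be the Laplacian of the $L\times L$ square lattice. On both meshes $\Delta\le\Delta_\square\le4\Delta$. For the brick wall, the upper bound follows by bridging each missing bond with a path of three bonds; these paths can be chosen without common bonds.

Thus $A\le A'=\kappa\delta\Delta_\square$, which describes independent two-dimensional discrete Gaussian models. The Fröhlich–Spencer theorem [13] states that for every $\epsilon'>0$, all sufficiently small $\beta$ and all even $L$,

$${\rm Cov}(\beta\Delta_\square)\ge\frac{(\beta\Delta_\square)^{-1}}{1+\epsilon'}$$

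on functions of zero mean. Since $A^*\ge A'^*$, Eq. (8) gives, for small $\kappa\delta$,

$$4\pi^2{\rm Cov}(A^*)\le4\pi^2{\rm Cov}(A'^*)\le\epsilon'A'\le4\epsilon'\kappa\delta\Delta .$$

Inserting this in Eq. (9) with $\epsilon'=\epsilon/4$ proves Eq. (4), and completes I.

In the setting of II there is no linear term, so Eq. (9) is an equality. Let $\mathcal J$ be the set of integer vectors with $0<|y|_\infty\le\ell_1$, and let $A_1$ have symbol

$$A_1(k)=2\sum_{y\in\mathcal J}(1-\cos k\cdot y)\Big/\sum_{y\in\mathcal J}y_1^2 .$$

Reference [14] shows that on tori, the integer field with quadratic form $\beta A_1$ has a Gaussian scaling limit, with convergence of Laplace transforms. Its effective temperature is at most $4\pi^2/\beta$, and is either zero or at least $8\pi$. For $\beta>\pi/2$ it is therefore zero, which means $Q^2(u,{\rm Cov}(\beta A_1)u)\to0$ at $q=2\pi/L$.

By the reflection symmetry of $\mathcal J$ and $1-\cos\theta_1\cos\theta_2\le2-\cos\theta_1-\cos\theta_2$, we have $A_1\le\Delta$. Also $A_1\le12/\ell_1^2$. Therefore

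$$A\ge\frac{\kappa\Delta}{g\Delta+4+1/\delta}\ge\frac{\kappa A_1}{12g/\ell_1^2+4+1/\delta}.$$

The right side does not couple the layers. At the temperatures in II, its prefactor exceeds $\pi/2$ for large $\ell_1$. Monotonicity and $A_u\le\kappa\delta Q^2$ then give $Y\to1$, proving II.

<u>FLL melting transition</u>: A direct Peierls argument fails in the window of interest. Removing a defect from one layer requires rerouting vorticity through the proliferated loops, at a cost that is not local. We therefore first copy the defect into every layer, and then remove all copies at once. The copying uses reflection positivity [15] along $\hat c$ only, which holds at any field.

*(a) Two inequalities.* Let $\zeta=(n,w)$ denote the variables of one layer, and $D(\zeta)^2$ its in-layer Boltzmann factor in Eq. (1), which is integrable. Summing over $m$ and integrating over $\phi$ gives a kernel between adjacent layers that depends only on $\zeta'-\zeta$.

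Write the constraint on $\mathrm{div}\,m$ as a Fourier integral and Poisson-sum over $m$. A Gaussian has a positive Fourier transform, so the kernel equals $\int e^{ik\cdot(\zeta'-\zeta)}d\nu(k)$ for a finite positive measure $\nu$. Let $X$ be the Hilbert–Schmidt operator with kernel $e^{-ik\cdot\zeta}D(\zeta)$, mapping into $L^2(\nu)$. Then $Z={\rm Tr}(XX^\dagger)^{L_z}$.

Let $E$ be an event for $n$ in one layer. Imposing it in all layers gives $Z_E={\rm Tr}(X1_EX^\dagger)^{L_z}$, with averages $\langle\cdot\rangle_E$. Hölder's inequality for traces yields

$${\rm Prob}(E)\le(Z_E/Z)^{1/L_z}.\tag{10}$$

Replacing $B$ by $B+y$ inserts unitary operators between the factors $X1_EX^\dagger$. By Hölder's inequality again, this cannot increase $Z_E$. To second order in $y$ we get $\langle(y,B)^2\rangle_E\le|y|^2/\kappa\delta$. Since $b$ is the conditional mean of $(\Lambda+\delta Q_z^2)B$,

$$\langle(y,b)^2\rangle_E\le C|y|^2/\kappa\delta .\tag{11}$$

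*(b) Contours.* In one layer, surround each incorrect site $x$ by a ball of radius $R+|n_x|$, where $R\gg\ell$ is fixed below. The connected components of the union of these balls are called *supports*. A support is *small* if its diameter is below $L/10$, and *large* otherwise.

Let $\Omega$ be either one small support or the union of all large ones. By construction:

- Every site within distance $R$ of both $\Omega$ and its complement is correct.
- For every site, $|n_x|$ is at most the distance from $x$ to the other side of the boundary of $\Omega$.

Each component of the complement of $\Omega$ has a single type along its boundary. For a small support this holds because that boundary is connected, if diagonal steps are allowed [16]. For the union of large supports, join two boundary sites by a path in the component. Then reroute the path along the outer boundaries of the small supports that it meets. The new path consists of correct sites.

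Let $V^s$ be the union of the components of type $s$. Different $V^s$ are more than $R$ apart, since otherwise a path of correct sites would join them.

A *contour* $\gamma$ consists of $\Omega$ and the values of $n$ within distance $R$ of $\Omega$. Let $E=E_\gamma$ be the event that $\Omega$ is a union of supports and $n$ takes these values. Define

$$\|\gamma\|=\sum_{x\in\Omega\ \rm incorrect}(1+n_x^2),\qquad\text{so that}\qquad|\Omega|\le CR^2\|\gamma\|.$$

Let $n^\gamma$ equal $n$ on $\Omega$ and $n^s$ on $V^s$. On $E$ we have $n=n^\gamma+\sum_s\eta^s$, where $\eta^s$ is supported in $V^s$, farther than $R$ from $\Omega$. We erase the contour by setting

$$n'=n^0+\sum_s\tilde\eta^s,\qquad\tilde\eta^s(x)=\eta^s(x+s).$$

This map is injective on $E$. Expanding the quadratic form and using translation invariance,

$$\mathcal E(n)-\mathcal E(n')=\mathcal E(n^\gamma)-\mathcal E(n^0)+\sum_s(\eta^s,G(n^\gamma-n^s))+\sum_{s<s'}\big[(\eta^s,G\eta^{s'})-(\tilde\eta^s,G\tilde\eta^{s'})\big].$$

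Each term in the two sums couples a site $x\in V^s$ to a site $y\notin V^s$. A shortest path between them meets $\Omega$, farther than $R$ from $x$. The term is at most $C(1+|x-y|)^2e^{-c|x-y|}$.

Summing over $x$, $y$ and the meeting point bounds the two sums by $Ce^{-cR}|\Omega|$, with constants independent of $R$. By (P), we can now fix $R$ so large that

$$\mathcal E(n)-\mathcal E(n')\ge\tfrac12c_0\|\gamma\|.\tag{12}$$

*(c) Erasing the contour in all layers.* Suppose $E$ occurs in every layer. Absorb the integer part of $\phi$ into $m$. Then $0\le\phi<1$, $b$ is unchanged, and the last term of Eq. (2) becomes a product of identical one-face weights. These weights contain all the dependence on $\Gamma$. With $M=\lceil(\kappa\delta)^{-1/2}\rceil$, Eq. (11) gives

$$\langle b_e^2\rangle_E+\langle m_e^2\rangle_E\le CM^2.\tag{13}$$

Define $\sigma(x)=x-s$ on $V^s$ and $\sigma(x)=x$ on $\Omega$. Let $\sigma_*m$ be the flow obtained by rerouting each edge $(x,y)$ along a fixed shortest path from $\sigma(x)$ to $\sigma(y)$. Since $n^\gamma$ is the same in all layers, $\mathrm{div}\,\sigma_*m=-\partial_zn'$.

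Call a face *deep* if it is farther than $R$ from $\Omega$. Let $F$ be the set of the other faces, and $F'$ the complement of the translated deep faces. Then $|F|=|F'|\le C|\Omega|$. If no face is deep, we omit one face from both sets. Choose a spanning forest of the face-adjacency graph that connects every face of $F$ to a face outside $F$. Let $\Xi$ be the $|F|$ edges that it crosses.

We map $(n,m,\phi)$ to $(n',m',\phi')$ as follows. The field $\phi'$ is $\phi$ rearranged by a fixed permutation of faces that translates the deep ones. This preserves the product of one-face weights. The new flow is

$$m'=\sigma_*m+\mathrm{rot}\,\chi ,$$

where, at each $z$, $\chi$ takes arbitrary values in $\{1,\dots,M\}$ on $F'$ and vanishes elsewhere. The freedom in $\chi$ will restore the loop entropy lost in the rerouting.

*Given the values of $m$ on $\Xi$, the map $(n,m,\phi,\chi)\mapsto(n',m',\phi')$ is injective.* Indeed, two preimages have the same $n$ and $\phi$. So $m_1-m_2$ is divergence-free, and $\sigma_*(m_1-m_2)=\mathrm{rot}(\chi_2-\chi_1)$. Since $\sigma$ moves sites by at most $\ell$, it preserves winding numbers. Hence $m_1-m_2=\mathrm{rot}\,\psi$ for some $\psi$.

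Next, $\sigma_*\mathrm{rot}\,\psi=\mathrm{rot}\,\psi'$, where $\psi'$ on a translated deep face equals $\psi$ on the original face. The reason is that faces within one $V^s$ are moved rigidly, while all other face boundaries map to short loops near $\Omega$. As $\chi_2-\chi_1$ vanishes outside $F'$, $\psi$ is constant outside $F$, and we may take this constant to be zero. Then $\mathrm{rot}\,\psi=0$ on $\Xi$ forces $\psi=0$. Thus $m_1=m_2$ and $\chi_1=\chi_2$.

The function $\varpi(k)=[4M(1+k^2/M^2)]^{-1}$ has sum at most one over the integers. For each fixed value of $m$ on $\Xi$, the images have total Boltzmann weight at most $Z$. We multiply this bound by $\prod_{z,\,e\in\Xi}\varpi(m_e)$, sum over the values, and apply Jensen's inequality:

$$\ln\frac Z{Z_E}\ge|F|L_z\ln M+\sum_{z,\,e\in\Xi}\langle\ln\varpi(m_e)\rangle_E-\frac{\langle H'-H\rangle_E}T .$$

Here $H'$ is the energy of the image, and the last average includes a uniform choice of $\chi$. By Eq. (13), $\langle\ln\varpi(m_e)\rangle_E\ge-\ln M-C$. The terms in $\ln M$ therefore cancel.

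It remains to compare $(b',Ub')$ with $(b,Ub)$. On edges between two deep faces, $b$ is simply translated. Pairs of such edges in the same $V^s$ contribute equally to both forms. Every other pair either contains one of $C|\Omega|L_z$ remaining edges, or is separated by $\Omega$. The sum of $|U|$ over those pairs is at most $C\delta|\Omega|L_z$.

Each component of $b'$ is a sum of boundedly many components of $m$ and a term of size $O(M)$. So Eq. (13) also holds for $b'$, and

$$\kappa\,\langle(b',Ub')-(b,Ub)\rangle_E\le C\kappa\delta M^2|\Omega|L_z\le C(1+\kappa\delta)\|\gamma\|L_z .$$

Combining this with Eqs. (10) and (12), for small $\delta$ and large $\kappa$,

$${\rm Prob}(E_\gamma)\le e^{-[c_0\kappa/2-C(1+\kappa\delta)]\|\gamma\|}\le e^{-c_0\kappa\|\gamma\|/4}.\tag{14}$$

*(d) Bragg peaks.* At most $C^k$ connected contours with $\|\gamma\|=k$ contain a given site. A large support has $k\ge cL$. Summing Eq. (14) over all collections of large supports shows that they occur with probability at most $\exp(Ne^{-cL})-1\to0$.

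When there are none, all sites that are neither in nor enclosed by a support are correct. They are of one type, by the rerouting argument in (b). Over the remaining sites, $\sum(1+|n_x|)\le C\sum_\gamma\|\gamma\|^2$. Equation (14) then gives

$$\langle|\rho(0)|\rangle\ge1-Ce^{-c\kappa}-o(1).$$

Finally, $\partial_zn=-\mathrm{div}\,b$ implies $\rho(z)-\rho(0)=(y,b)$ for some $y$ with $|y|^2\le CL_z/N$. By Eq. (11) with no constraint imposed,

$$\langle|\rho(z)-\rho(0)|^2\rangle\le\frac{CL_z}{\kappa\delta L^2}\to0 .$$

The layers are therefore aligned, and Eq. (6) follows.

<u>Stability of the FLL</u>: We now verify (P). On the square mesh take $h=1/2\mu^2$ and put $\hat n=n-\frac12$. Then $\mathcal E=\frac12(\hat n,G\hat n)$ up to a constant. The symbol of $G$ obeys

$$\frac1{\mu^2+Q^2}\ge\frac1{\mu^2+8}+\frac{8-Q^2}{(\mu^2+8)^2},$$

with equality at the checkerboard wavevector. Hence

$$\mathcal E(n)-\mathcal E(n^0)\ge\frac{\sum_x(\hat n_x^2-\frac14)}{2(\mu^2+8)}+\frac{\sum_{\langle xy\rangle}(\hat n_x+\hat n_y)^2}{2(\mu^2+8)^2}.$$

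Near each incorrect site, one of these nonnegative terms is nonzero. Also $1+n_x^2\le C(\hat n_x^2-\frac14)$ unless $n_x\in\{0,1\}$. This gives (P).

On the triangular mesh we reduce the problem to a packing of hexagons that cannot slide, in the spirit of Ref. [17]. Let $t=1/(6+\mu^2)$ be small. Expanding $G$ in walks gives

$$G(x)\ge t^{|x|+1},\qquad\sum_{|x|\ge k}G(x)\le2t(6t)^k .$$

Choose $h=\frac12G(0)+h_1$ with $t^{2r+1/2}\le h_1\le2t^{2r+1/2}$. Then

$$\mathcal E=\sum_x\big[\tfrac12G(0)n_x(n_x-1)-h_1n_x\big]+\sum_{\{x,y\}}G(x-y)n_xn_y .$$

First empty all sites with $n_x\notin\{0,1\}$. This lowers $\mathcal E$ by at least $(t/4-O(t^2))\sum n_x^2$, summed over those sites. Next empty all occupied sites that have another occupied site at distance below $2r$. This lowers $\mathcal E$ by at least $t^{2r}/2-h_1\ge t^{2r}/4$ per site. Each emptied site affects the correctness of boundedly many sites. It thus suffices to prove (P) for the resulting configuration, which has $I$ incorrect sites, say.

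Regular hexagons of radius $r$ centered on the occupied sites now have disjoint interiors. Each has area $3r^2$, in units of the area per site. Wherever they cover the plane, the $240^\circ$ angle outside each corner must be filled by two other corners. The tiles then meet edge to edge, and their centers form a translate of the triangular lattice $n^0$ with $f=1/(3r^2)$.

Every incorrect site is therefore near an uncovered mesh triangle. The number of occupied sites falls short of $fN$ by some $N_1\ge I/C_r$, where $C_r$ denotes constants depending only on $r$.

Let $v_x$ be half the interaction energy of an occupied site with all others, and let $v^0\le C_rt^{2r+1}$ be its value in $n^0$. If $x$ is at distance $k$ from the nearest incorrect site, then $v_x\ge v^0-t(6t)^{\max(k,2r)}$. Summing over $x$,

$$\mathcal E(n)-\mathcal E(n^0)=(h_1-v^0)N_1+\sum_x(v_x-v^0)\ge(h_1-v^0)N_1-C_rt^{2r+1}I .$$

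Since $h_1\gg t^{2r+1}$, this is at least $cI$ for small $t$. The proof of III is complete. The choice $r=4$ gives a triangular FLL at $f=1/48$, the filling used in Ref. [1].

These results also bear on the simulations of Ref. [1], where $a=d$, $\delta\approx27$ and $L=24$. For $\Gamma=16$, Eq. (5) gives $Y<0.05$ at every $T\ge0.05J_0$, even if the flux lines are frozen straight. Yet by II, that frozen system is a longitudinal superconductor up to at least $6.2J_0$ as $L\to\infty$. A collapse of $\Upsilon_z$ at fixed $q$ and $T\sim J_0/\Gamma^2$ is therefore forced, and does not by itself signal a transition. For $d\gtrsim\lambda_a$, I and II fix the loop-unbinding temperature of the frozen system up to a constant factor, in agreement with Refs. [4,5].

Several questions remain open. Result III concerns a FLL locked to the mesh, at fixed applied field and with $d\gg\lambda_a$. It covers neither a floating FLL nor the cuprate regime $d\ll\lambda_a$, where fluctuations of the flux lines themselves may decouple the layers [6–8]. We have not proved a lower bound on $T_V$ with mobile flux lines. Nor have we decided whether the transition is of the inverted XY type conjectured in Ref. [1].

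In summary, i) the phase with an intact FLL and no longitudinal coherence exists in the thermodynamic limit of the lattice London model, and $T_V/T_M$ can be arbitrarily small. ii) Whether $ab$-plane loops alone can produce it is governed by $d/\lambda_a$, and not by the mass anisotropy.

---

[1] A. K. Nguyen, A. Sudbø, and R. E. Hetzel, Phys. Rev. Lett. **77**, 1592 (1996); cond-mat/9606002.

[2] X. Hu, S. Miyashita, and M. Tachiki, Phys. Rev. Lett. **79**, 3498 (1997); A. K. Nguyen and A. Sudbø, cond-mat/9712264; P. Olsson and S. Teitel, Phys. Rev. Lett. **82**, 2183 (1999).

[3] J. Friedel, J. Phys. France **49**, 1561 (1988).

[4] S. E. Korshunov, Europhys. Lett. **11**, 757 (1990).

[5] B. Horovitz, Phys. Rev. B **45**, 12632 (1992); **47**, 5947 (1993).

[6] L. I. Glazman and A. E. Koshelev, Phys. Rev. B **43**, 2835 (1991); L. L. Daemen *et al.*, Phys. Rev. Lett. **70**, 1167 (1993).

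[7] E. Frey, D. R. Nelson, and D. S. Fisher, Phys. Rev. B **49**, 9723 (1994).

[8] M. J. W. Dodgson, V. B. Geshkenbein, and G. Blatter, cond-mat/9902244.

[9] J. P. Rodriguez, cond-mat/0201581.

[10] T. Chen and S. Teitel, cond-mat/9610151 (anisotropic mesh) and cond-mat/9702010 (helicity modulus).

[11] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975).

[12] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017), Corollary 3.2. For its use in height models see M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.

[13] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981). We use the form in V. Kharash and R. Peled, arXiv:1711.04720, Theorem 1.1.

[14] OpenAI, *BKT universality for height and planar spin fields*, preprint (2026), github.com/openai/math. We use the torus limit theorem and the gap in the height coefficient, stated in Secs. 1.1 and 2.

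[15] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich and E. H. Lieb, *ibid.* **60**, 233 (1978).

[16] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[17] I. Jauslin and J. L. Lebowitz, Commun. Math. Phys. **364**, 655 (2018).
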